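\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\ee}{\mathsf{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Scattering for double power NLS]{A short proof of the mass-energy scattering criterion for double power Schr\"odinger equations}
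\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scattering criterion of Duyckaerts and Phan for the Schr\"odinger equation with a defocusing power and a lower order focusing power, both $L^2$-supercritical. It covers all dimensions, including the energy-critical and energy-supercritical cases, and uses no profile decomposition, stability theory or minimal solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the long time behavior of solutions of
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=g(u):=|u|^{p_0}u-|u|^{p_1}u,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, with $d\geq1$ and $\frac4d<p_1<p_0$. The flow preserves the mass and the energy,
\[
M(u)=\int|u|^2,\qquad E(u)=\int|\nabla u|^2+\frac{2}{p_0+2}|u|^{p_0+2}-\frac{2}{p_1+2}|u|^{p_1+2},
\]
which are defined on $\HHH=H^1\cap L^{p_0+2}$. Put
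\[
s_0=\frac d2-\frac2{p_0},\qquad s=\max(1,s_0).
\]
We take $u_0\in H^s\subset\HHH$ and write $(T_-,T_+)$ for the maximal interval of existence. The solution \emph{scatters forward in time} if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\infty$.

Let $m_c\in(0,\infty)$ be the largest number such that $E\geq0$ on $\{v\in\HHH:M(v)\leq m_c\}$. Equation \eqref{NLS} has stationary waves of every mass $m\geq m_c$, see \cite{LeNo}, and these do not scatter. Below $m_c$, the criterion is expressed through the virial functional
\[
\Phi(v)=\int|\nabla v|^2+\frac d2\Pi(v),\qquad \Pi(v)=\frac{p_0}{p_0+2}|v|^{p_0+2}-\frac{p_1}{p_1+2}|v|^{p_1+2}.
\]
Following \cite{KOPV,DP}, and with $\inf\emptyset=\infty$, define
\begin{gather*}
\ee(m)=\inf\big\{E(v):v\in\HHH,\ M(v)=m,\ \Phi(v)=0\big\},\qquad m>0,\\
\RRR=\big\{v\in H^s:0<M(v)<m_c,\ E(v)<\ee(M(v))\big\},\\
\tilde m_c=\Big(\frac{p_0}{p_1}\Big)^{\frac{dp_1-4}{2(p_0-p_1)}}\Big(\frac4{dp_1}\Big)^{\frac d2}m_c.
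\end{gather*}
The three theorems below are due to Duyckaerts and Phan \cite{DP}, up to two small improvements pointed out later. Our purpose is to prove them more simply. The first describes the region $\RRR$.

\begin{theorem}\label{T:region}
One has $\tilde m_c<m_c$ and $\Phi>0$ on $\RRR$. The function $\ee$ is nonincreasing, infinite on $(0,\tilde m_c)$, and finite and positive on $[\tilde m_c,m_c)$. If $d\leq4$ or $(d-2)p_1\leq4$, it is strictly decreasing on $[\tilde m_c,m_c]$.
\end{theorem}

The other two are the scattering criterion. We begin with the energy-subcritical and energy-critical cases.

\begin{theorem}\label{T:sub}
Assume $s_0\leq1$, that is $(d-2)p_0\leq4$. If $u_0\in\RRR$, then $u$ is global and scatters in both time directions.
\end{theorem}

For $s_0>1$ one needs some smoothness of $g$, and information on the equation
\begin{equation}\label{NLSh}
i\partial_tv+\Delta v=|v|^{p_0}v.
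\end{equation}

\begin{assumption}\label{A}
If $s_0>1$, each of $p_0$, $p_1$ is an even integer or is larger than $\lceil s_0\rceil$.
\end{assumption}

\begin{property}\label{P}
Let $A_0\in(0,\infty]$. Every maximal $\dot H^{s_0}$ solution $v$ of \eqref{NLSh} with $\limsup_{t\to T_+(v)}\|v(t)\|_{\dot H^{s_0}}<A_0$ has $T_+(v)=\infty$, and $e^{-it\Delta}v(t)$ converges in $\dot H^{s_0}$ as $t\to\infty$.
\end{property}

For $s_0=1$, Property \ref{P} with $A_0=\infty$ is the scattering theorem for the defocusing energy-critical equation \cite{CKSTT,RV,Vi}. For $s_0>1$ it holds when $A_0$ is small, and it is known with $A_0=\infty$ for various exponents, see \cite{KV} and the references in \cite{DP}.

\begin{theorem}\label{T:super}
Assume $s_0>1$, Assumption \ref{A}, and Property \ref{P} for some $A_0\in(0,\infty]$. If $u_0\in\RRR$ and $\limsup_{t\to T_+}\|u(t)\|_{\dot H^{s_0}}<A_0$, then $T_+=\infty$ and $u$ scatters forward in time.
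\end{theorem}

In \cite{DP}, the condition in Assumption \ref{A} is also imposed when $s_0\leq1$, and the last assertion of Theorem \ref{T:region} has $p_0$ in place of $p_1$. These are the two improvements.

Here is the idea of the proof. If $u$ does not scatter, there are infinitely many consecutive time intervals $I_k$ on which its Strichartz norms are bounded and on which it concentrates at some frequency $N_k$.
\begin{itemize}
\item Suppose that $(N_k)$ is bounded, which is automatic if $s_0<1$. We exhibit a bounded interaction Morawetz functional that increases by a fixed amount on each $I_k$. This is absurd.
\item Suppose that $(N_k)$ is unbounded. Rescaling $u$ when $N_k$ reaches a new maximum, we obtain as a weak limit a nonzero solution of \eqref{NLSh} on $(-\infty,0]$. It scatters backward by Property \ref{P}, and the dispersive estimate shows that its scattering data vanish. This is again absurd.
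\end{itemize}
Besides textbook inequalities, we use only the local theory recalled in Subsection \ref{sub:Cauchy} and, when $s_0=1$, the theorem of \cite{CKSTT,RV,Vi}, on which \cite{DP} also relies.

Scattering for \eqref{NLS} at small mass goes back to \cite{Zh,TVZ}. The region $\RRR$ was introduced by Killip, Oh, Pocovnicu and Visan \cite{KOPV}, who proved Theorem \ref{T:sub} for $(d,p_0,p_1)=(3,4,2)$. For these exponents a larger region was obtained in \cite{KMV}, and we do not recover that extension. The proofs in \cite{KOPV,DP} follow the compactness/rigidity method of \cite{KM}. That of \cite{DP} draws from the companion paper \cite{DP2} a stability theory, a nonlinear profile decomposition, a uniform version of Property \ref{P}, a global existence theorem and a rigidity theorem. None of these is used here.

The closest argument to our first case is that of Dodson and Murphy \cite{DM}, which builds on \cite{Do}. It was adapted by Bellazzini, Dinh and Forcella \cite{BDF} to two energy-subcritical powers, the higher one being focusing. From these works we take the idea of combining an interaction Morawetz functional \cite{CKSTT04} that is locally close to the virial with a localized coercivity estimate. We depart from them in three ways. The diamagnetic inequality replaces the local Galilean transformations. One explicit weight and the layer cake formula replace the averaging over centers and radii. Finally, the error is small on each $I_k$ \emph{however long $I_k$ is}, so that no separate scattering criterion is needed and dimensions $1$ and $2$ require no special treatment. For a recent use of localized interaction estimates in the limiting case $p_1=\frac4d$, together with concentration-compactness, see \cite{YZL}.

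Several other ingredients are borrowed. The intervals $I_k$ and their concentration property come from Bourgain \cite{Bo}, and playing them against a Morawetz estimate is the strategy of \cite{Bo,Na}. The form \eqref{identity} of the interaction identity is that of Planchon and Vega \cite{PV}. The vanishing of the scattering data in our second case is a version of the reduced Duhamel formulas of \cite{Tao,KV}, which we obtain for a weak limit, without compactness of the trajectory. The scaling and rearrangement arguments of Subsection \ref{sub:pos} and of the appendix are adapted from \cite{KOPV,DP}.

The paper is organized as follows. Section \ref{S:prelim} recalls the local theory and constructs the intervals $I_k$. Section \ref{S:var} proves a weighted lower bound for the virial functional. Theorems \ref{T:sub} and \ref{T:super} are proved in Section \ref{S:scat}. Theorem \ref{T:region}, which is not needed for them, is proved in the appendix.

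\section{Preliminaries}\label{S:prelim}

\subsection{Cauchy theory}\label{sub:Cauchy}
Assumption \ref{A} is in force in Sections \ref{S:prelim} and \ref{S:scat}. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $P_N$, $P_{\leq N}$, $P_{>N}$, $N\in2^{\mathbb Z}$, for the smooth Littlewood--Paley projections. Let
\[
r=2+\frac4d,\qquad q_j=\frac{dp_j}2,\qquad\gamma_j=\frac{(d+2)p_j}2\qquad(j=0,1),
\]
so that $2<q_1<q_0<\gamma_0$ and $r<\gamma_1<\gamma_0$. Since $\frac12-\frac sd\leq\frac1{p_0+2}$ and $2<r<p_1+2<p_0+2$, Sobolev's inequality gives
\begin{equation}\label{Sobolev}
\dot H^{s_0}\subset L^{q_0},\qquad H^s\subset L^{p_0+2},\qquad W^{s,r}\subset L^{p_1+2}.
\end{equation}
We also have Bernstein's inequality
\begin{equation}\label{Bernstein}
N^{-2/p_0}\|P_Nf\|_\infty\lesssim N^{s_0-\sigma}\|f\|_{\dot H^\sigma},\qquad\sigma\geq0.
\end{equation}
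We use the following three standard facts.

\emph{Strichartz estimate} \cite{Ca}. If $t_0\in I$, $w(t_0)\in L^2$ and $(i\partial_t+\Delta)w=F\in L^{r'}(I\times\R^d)$ in the Duhamel sense, then $w\in C(I,L^2)$ and
\[
\|w\|_{L^\infty(I,L^2)}+\|w\|_{L^r(I\times\R^d)}\lesssim\|w(t_0)\|_2+\|F\|_{L^{r'}(I\times\R^d)}.
\]

\emph{Chain rule} (\cite{ChW} for $\sigma\leq1$, \cite{AK} in general). For $p\in\{p_0,p_1\}$ and $0\leq\sigma\leq s$,
\begin{equation}\label{chain}
\big\||\nabla|^\sigma(|f|^pf)\big\|_{\ell}\lesssim\|f\|_{p\ell_1}^p\big\||\nabla|^\sigma f\big\|_{\ell_2},\qquad\frac1\ell=\frac1{\ell_1}+\frac1{\ell_2},
\end{equation}
provided $\ell,\ell_1,\ell_2,p\ell_1\in(1,\infty)$.

\emph{Local existence} (\cite{CW,Ca,TVZ}, and \cite[Section 2]{DP2} for $s_0>1$). For $u_0\in H^s$, equation \eqref{NLS} has a unique maximal solution $u\in C((T_-,T_+),H^s)$ such that
\[
X(I)=\|u\|_{L^{\gamma_0}(I\times\R^d)}\quad\text{and}\quad W(I)=\|\langle\nabla\rangle^su\|_{L^r(I\times\R^d)}
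\]
are finite for compact $I\subset(T_-,T_+)$. Its mass and energy are constant. For $s_0\geq1$, existence and uniqueness also hold for \eqref{NLSh}, with $\dot H^{s_0}$ and $|\nabla|^{s_0}$ in place of $H^s$ and $\langle\nabla\rangle^s$. Moreover, a solution of \eqref{NLSh} with $\|v(t_0)\|_{\dot H^{s_0}}$ small enough satisfies
\begin{equation}\label{small}
\sup_t\|v(t)\|_{\dot H^{s_0}}\lesssim\|v(t_0)\|_{\dot H^{s_0}}.
\end{equation}

\subsection{Concentration of nonscattering solutions}
We need the refined Sobolev inequality of \cite{GMO}, which we prove by Hedberg's argument \cite{He}.

\begin{lemma}\label{L:refined}
For $K\in2^{\mathbb Z}$ and $f\in H^s\cap W^{s,r}$,
\[
\|P_{>K}f\|_{\gamma_0}^{\gamma_0}\lesssim\Big(\sup_{N>K}N^{-2/p_0}\|P_Nf\|_\infty\Big)^{\gamma_0-r}\big\||\nabla|^{s_0}f\big\|_r^r.
\]
\end{lemma}

\begin{proof}
Call $b$ the supremum, and $F$ the Hardy--Littlewood maximal function of $|\nabla|^{s_0}f$. Since $\frac{2/p_0}{2/p_0+s_0}=\frac r{\gamma_0}$,
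\[
|P_{>K}f|\lesssim\sum_{N>K}\min\big(bN^{2/p_0},N^{-s_0}F\big)\lesssim b^{1-r/\gamma_0}F^{r/\gamma_0}.
\]
Raise this to the power $\gamma_0$ and apply the maximal inequality in $L^r$.
\end{proof}

\begin{proposition}\label{P:bubbles}
Let $u$ be a solution of \eqref{NLS} that is bounded in $H^s$ on $[0,T_+)$ and does not scatter forward in time. Then there are constants $\eta,C>0$, consecutive compact intervals $I_1,I_2,\ldots$ in $[0,T_+)$ with $\min I_1=0$, points $(t_k,x_k)\in I_k\times\R^d$ and frequencies $N_k\in2^{\mathbb Z}$ such that, for all $k\geq1$,
\begin{equation}\label{bubbles}
W(I_k)\leq C,\qquad N_k^2|I_k|\geq\eta,\qquad|P_{N_k}u(t_k,x_k)|\geq\eta N_k^{2/p_0}.
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on the $H^s$ bound. Let $I\subset[0,T_+)$ be a compact interval. By H\"older's inequality, $\|u\|_{L^{\gamma_1}(I\times\R^d)}\lesssim X(I)^\theta W(I)^{1-\theta}$ for some $\theta\in(0,1)$. Thus \eqref{chain}, with $\ell_1=\frac{d+2}2$ and $\ell_2=r$, gives
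\begin{equation}\label{nonlinear}
\|\langle\nabla\rangle^sg(u)\|_{L^{r'}(I\times\R^d)}\lesssim\big(X(I)^{p_0}+X(I)^{\theta p_1}W(I)^{(1-\theta)p_1}\big)W(I).
\end{equation}
By the Strichartz estimate and a continuity argument, there are $\nu,C>0$ such that $X(I)\leq\nu$ implies $W(I)\leq C$.

If $X([0,T_+))$ were finite, so would be $W([0,T_+))$. By \eqref{nonlinear} and the Strichartz estimate, $e^{-it\Delta}u(t)$ would converge in $H^s$ as $t\to T_+$. Local existence would then force $T_+=\infty$, and $u$ would scatter. Hence $X([0,T_+))=\infty$, and we can choose infinitely many consecutive intervals with $X(I_k)=\nu$, and thus $W(I_k)\leq C$.

By Bernstein's inequality from $L^{q_0}$ to $L^{\gamma_0}$,
\[
\|P_{\leq K}u\|_{L^{\gamma_0}(I_k\times\R^d)}\lesssim(K^2|I_k|)^{1/\gamma_0}.
\]
So there is $\kappa>0$, independent of $k$, such that the left-hand side is at most $\nu/2$ for the dyadic $K$ with $\kappa/4<K^2|I_k|\leq\kappa$. For this $K$ we have $\|P_{>K}u\|_{L^{\gamma_0}(I_k\times\R^d)}\geq\nu/2$. Integrating Lemma \ref{L:refined} over $I_k$ and using $W(I_k)\leq C$, we get
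\[
\sup_{t\in I_k}\sup_{N>K}N^{-2/p_0}\|P_Nu(t)\|_\infty\gtrsim1.
\]
Since $N>K$ implies $N^2|I_k|>\kappa$, this proves \eqref{bubbles}.
\end{proof}

\section{Variational properties}\label{S:var}

For $v\in\HHH$, let $V(v)=\int|v|^{p_1+2}$ and $h(v)=|\nabla v|^2+|v|^2+|v|^{p_0+2}$. Since $|v|^{p_1+2}\leq\eps|v|^{p_0+2}+C_\eps|v|^2$ for every $\eps>0$, we have, for a large constant $C$,
\begin{equation}\label{bounded}
\int h(v)\lesssim E(v)+CM(v),\qquad\int h(v)\lesssim\Phi(v)-V(v)+CM(v).
\end{equation}
We also record that, for $b>0$,
\begin{equation}\label{dilation}
\begin{aligned}
E(v(b\,\cdot))&=b^{-d}\big(E(v)-(1-b^2)\|\nabla v\|_2^2\big),\\
\Phi(v(b\,\cdot))&=b^{-d}\big(\Phi(v)-(1-b^2)\|\nabla v\|_2^2\big).
\end{aligned}
\end{equation}

\subsection{Positivity of the virial functional}\label{sub:pos}

\begin{lemma}\label{L:relax}
If $v\in\HHH$, $0<M(v)\leq m$ and $\Phi(v)\leq0$, then $E(v)\geq\ee(m)$.
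\end{lemma}

\begin{proof}
Write $v^\lambda=\lambda^{d/2}v(\lambda\,\cdot)$. Then $M(v^\lambda)=M(v)$, $\lambda\partial_\lambda E(v^\lambda)=2\Phi(v^\lambda)$, and $\Phi(v^\lambda)\to\infty$ as $\lambda\to\infty$. If $M(v)=m$, the smallest $\lambda\geq1$ with $\Phi(v^\lambda)=0$ gives $\ee(m)\leq E(v^\lambda)\leq E(v)$.

If $M(v)<m$, let $w=v(b\,\cdot)$ with $b<1$ close to $1$. Then $M(w)<m$, and $\Phi(w)<0$ by \eqref{dilation}. Fix a nonzero $\varphi\in C_0^\infty$ and choose $c_\lambda>0$ with $M(w+c_\lambda\varphi^\lambda)=m$. As $\lambda\to0$, $c_\lambda$ stays bounded and $\varphi^\lambda\to0$ in $\dot H^1\cap L^{p_0+2}\cap L^{p_1+2}$. The first case therefore applies to $w+c_\lambda\varphi^\lambda$ for small $\lambda$. Let $\lambda\to0$, then $b\to1$.
\end{proof}

\begin{lemma}\label{L:limit}
Let $v_n\in\HHH\setminus\{0\}$ have bounded mass and satisfy $\Phi(v_n)\leq\frac1nV(v_n)$. Then there is a nonzero, nonnegative, radially nonincreasing $v\in\HHH$ with
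\[
\Phi(v)\leq0,\qquad M(v)\leq\limsup M(v_n),\qquad E(v)\leq\limsup E(v_n).
\]
\end{lemma}

\begin{proof}
Replacing $v_n$ by the symmetric decreasing rearrangement of $|v_n|$ preserves Lebesgue norms and does not increase $\|\nabla v_n\|_2$. By \eqref{bounded}, $(v_n)$ is bounded in $\HHH$, so a subsequence converges weakly and almost everywhere to some $v$. By radial monotonicity, $v_n(x)\lesssim\min(|x|^{-d/2},|x|^{-d/(p_0+2)})$, a function in $L^{p_1+2}$. Hence $V(v_n)\to V(v)$, and the three inequalities follow by weak lower semicontinuity.

To see that $v\neq0$, fix $p\in(\frac4d,p_1)$ with $(d-2)p<4$. The hypothesis gives $\|\nabla v_n\|_2^2+\int v_n^{p_0+2}\lesssim V(v_n)$. H\"older's inequality then gives $V(v_n)\lesssim(\int v_n^{p+2})^{1-\theta}V(v_n)^\theta$ for some $\theta\in(0,1)$. By the Gagliardo--Nirenberg inequality,
\[
V(v_n)\lesssim\int v_n^{p+2}\lesssim\|\nabla v_n\|_2^{dp/2}\lesssim V(v_n)^{dp/4}.
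\]
As $dp/4>1$, we conclude that $V(v_n)\gtrsim1$.
\end{proof}

\begin{corollary}\label{C:coercive}
Let $m>0$ and $e<\ee(m)$. There is $\delta>0$ such that $\Phi(v)\geq\delta V(v)$ for all $v\in\HHH$ with $M(v)\leq m$ and $E(v)\leq e$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{L:limit} produces a function that contradicts Lemma \ref{L:relax}.
\end{proof}

\subsection{Positivity with a slowly varying weight}

\begin{proposition}\label{P:weight}
Let $0<m<m_c$ and $e<\ee(m)$. There are $\delta,C>0$ with the following property. If $f\in\HHH$, $M(f)\leq m$, $E(f)\leq e$, $\eps>0$, and $\psi:\R^d\to[0,1]$ is smooth with $|\nabla\psi|\leq\eps$, then
\[
\int\psi\Big(|\nabla f|^2+\frac d2\Pi(f)\Big)\geq\delta\int\psi|f|^{p_1+2}-C\eps.
\]
\end{proposition}

\begin{proof}
Fix $e'\in(e,\ee(m))$, take $\delta$ from Corollary \ref{C:coercive} for $(m,e')$, and set $F(f)=|\nabla f|^2+\frac d2\Pi(f)-\delta|f|^{p_1+2}$. By \eqref{bounded}, $\int|F(f)|\lesssim\int h(f)\lesssim1$. For $\lambda\in(0,1)$, let
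\[
\chi=\min\Big(1,\frac{(\psi-\lambda)_+}\eps\Big),\qquad H(\lambda)=\int_{\{\lambda<\psi<\lambda+\eps\}}h(f).
\]
We have $|\nabla\chi|\leq1$. Outside $\{\lambda<\psi<\lambda+\eps\}$, $\chi\in\{0,1\}$ and $\nabla\chi=0$ almost everywhere. Consequently
\begin{align}
E(\chi f)+E((1-\chi)f)&=E(f)+O(H(\lambda)),\label{splitE}\\
\int_{\{\psi>\lambda\}}F(f)&=\int F(\chi f)+O(H(\lambda)).\label{splitF}
\end{align}
We claim that $\int_{\{\psi>\lambda\}}F(f)\geq-CH(\lambda)$. Since $M((1-\chi)f)<m_c$, we have $E((1-\chi)f)\geq0$. If $H(\lambda)$ is below a small constant, \eqref{splitE} thus gives $E(\chi f)\leq e'$. Then $\int F(\chi f)\geq0$ by Corollary \ref{C:coercive}, and the claim follows from \eqref{splitF}. If $H(\lambda)$ is above that constant, the claim follows from $\int|F(f)|\lesssim1$. Integrating in $\lambda$, we obtain
\[
\int\psi F(f)=\int_0^1\int_{\{\psi>\lambda\}}F(f)\,dx\,d\lambda\geq-C\int_0^1H(\lambda)\,d\lambda\geq-C\eps\int h(f).\qedhere
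\]
\end{proof}

\section{Scattering}\label{S:scat}

In this section $u$ is a solution of \eqref{NLS} with $u_0\in\RRR$. By the conservation laws and \eqref{bounded}, $u(t)$ stays in $\RRR$ and is bounded in $\HHH$. Constants may depend on $u$, but never on $t$, $k$ or $\eps$.

\subsection{An interaction Morawetz inequality}
Let
\[
G(t)=\iint\frac{|u(t,x)|^{p_1+2}|u(t,y)|^2}{\langle x-y\rangle}\,dx\,dy.
\]

\begin{proposition}\label{P:Morawetz}
There are $c,C>0$ such that, for each $\eps\in(0,1)$, some bounded $C^1$ function $\MMM_\eps$ on $(T_-,T_+)$ satisfies
\begin{equation}\label{Morawetz}
\MMM_\eps'(t)\geq c\,G(t)-C\min\big(\eps,V(u(t))\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The weight.} Let $R=\eps^{-1/\eps}\geq1/\eps$ and
\[
\psi(z)=\langle z\rangle^{-\eps}\langle z/R\rangle^{\eps-1},\qquad a(z)=\psi(z)z.
\]
Then $\langle z\rangle^{-1}\leq\psi\leq1$, $|a|\leq R$, and all derivatives of $a$ are bounded. The Jacobian matrix of $a$ is symmetric and even:
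\[
Da=\psi\,\mathrm{Id}-\omega\,\frac{z\otimes z}{|z|^2},\qquad\omega=|z||\nabla\psi|=\psi\Big(\frac{\eps|z|^2}{1+|z|^2}+\frac{(1-\eps)|z|^2}{R^2+|z|^2}\Big).
\]
We have $\psi\frac{|z|^2}{R^2+|z|^2}\leq|z|^{-\eps}(|z|/R)^\eps=\eps$. Hence
\begin{equation}\label{weight}
0\leq\omega\leq\min(\psi,2\eps),\qquad|\nabla\psi|\leq\frac\eps2+\frac1{2R}\leq\eps.
\end{equation}

\emph{Step 2. The identity.} Let $\rho=|u|^2$ and $J=\Im(\bar u\nabla u)$. With summation over repeated indices, we have in the sense of distributions
\[
\partial_t\rho=-2\partial_\beta J_\beta,\qquad\partial_tJ_\alpha=-2\partial_\beta\Re(\partial_\alpha u\,\partial_\beta\bar u)+\tfrac12\partial_\alpha\Delta\rho-\partial_\alpha\Pi(u).
\]
These local conservation laws are justified by mollifying \eqref{NLS} in $x$, because $g(u)\in L^{r'}_{t,x}$ and $u,\nabla u\in L^r_{t,x}$ on compact time intervals. Define
\[
\MMM_\eps(t)=\iint\rho(t,y)\,a(x-y)\cdot J(t,x)\,dx\,dy,
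\]
so that $|\MMM_\eps|\leq R\|u\|_2^3\|\nabla u\|_2\lesssim R$. From now on we omit $t$, and evaluate $\psi$ and the derivatives of $a$ at $x-y$. Integration by parts gives
\begin{multline*}
\MMM_\eps'=\iint\partial_\beta a_\alpha\Big[2\rho(y)\Re(\partial_\alpha u\,\partial_\beta\bar u)(x)+\tfrac12\partial_\alpha\rho(x)\partial_\beta\rho(y)-2J_\alpha(x)J_\beta(y)\Big]\\
+\iint(\dv a)\,\rho(y)\,\Pi(u(x)).
\end{multline*}
Let $Z=(\nabla_x+\nabla_y)\big(u(x)\bar u(y)\big)$. Symmetrizing in $(x,y)$ and using $\bar u\nabla u=\frac12\nabla\rho+iJ$, we can rewrite this as
\begin{equation}\label{identity}
\MMM_\eps'=\iint(Da\,Z)\cdot\bar Z+\iint(\dv a)\,\rho(y)\,\Pi(u(x)).
\end{equation}

\emph{Step 3. Two lower bounds.} By \eqref{weight}, $Da\geq0$ and $0\leq\dv a\leq d$. Since $\Pi(u)\geq-|u|^{p_1+2}$ and $G\leq M(u)V(u)$, identity \eqref{identity} gives
\begin{equation}\label{first}
\MMM_\eps'\geq-dM(u)V(u)\geq G-CV(u).
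\end{equation}

By \eqref{weight} again, replacing $Da$ by $\psi\,\mathrm{Id}$ in \eqref{identity} costs $O(\eps)$. Let $f=|u|$. The diamagnetic inequality for $u(x)\bar u(y)$ gives
\begin{align*}
|Z|^2&\geq\big|(\nabla_x+\nabla_y)(f(x)f(y))\big|^2\\
&=\rho(y)|\nabla f(x)|^2+\rho(x)|\nabla f(y)|^2+\tfrac12\nabla\rho(x)\cdot\nabla\rho(y).
\end{align*}
Integrating by parts in $y$, we see that
\[
\Big|\iint\psi\,\nabla\rho(x)\cdot\nabla\rho(y)\Big|\leq\|\nabla\psi\|_\infty\|\nabla\rho\|_1\|\rho\|_1\lesssim\eps.
\]
Therefore
\[
\MMM_\eps'\geq2\int\rho(y)\int\psi(x-y)\Big(|\nabla f|^2+\frac d2\Pi(f)\Big)(x)\,dx\,dy-C\eps.
\]
Now $M(f)=M(u_0)$ and $E(f)\leq E(u_0)<\ee(M(u_0))$, so Proposition \ref{P:weight} applies to the inner integral for every $y$. As $\psi(z)\geq\langle z\rangle^{-1}$, we get $\MMM_\eps'\geq2\delta G-C\eps$. Together with \eqref{first}, this proves \eqref{Morawetz} with $c=\min(1,2\delta)$.
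\end{proof}

\subsection{Proof of Theorems \ref{T:sub} and \ref{T:super}}
Since $\bar u(-t)$ also solves \eqref{NLS} and $\RRR$ is invariant under conjugation, it suffices to consider positive times. Under the hypotheses of either theorem, $u$ is bounded in $H^s$ on $[0,T_+)$. If $s_0=1$, Property \ref{P} holds with $A_0=\infty$. So, after a translation in time, we may assume that
\begin{equation}\label{boundA}
\sup_{0\leq t<T_+}\|u(t)\|_{\dot H^{s_0}}=A<A_0\qquad\text{when }s_0\geq1.
\end{equation}
Suppose that $u$ does not scatter forward in time, and take $I_k,t_k,x_k,N_k$ from Proposition \ref{P:bubbles}. We reach a contradiction in each of two cases.

\subsubsection{Bounded frequencies}
Assume $\sup_kN_k<\infty$. By \eqref{bubbles} and \eqref{Bernstein} with $\sigma=0$, we also have $N_k\gtrsim1$. So $N_k$ takes finitely many values, and $|I_k|\gtrsim1$.

By \eqref{NLS}, $\partial_tu$ is bounded in $H^{-1}+L^{(p_0+2)'}+L^{(p_1+2)'}$. Hence the functions $t\mapsto P_{N_k}u(t,x_k)$ are uniformly Lipschitz, and $|P_{N_k}u(t,x_k)|\gtrsim1$ on a subinterval $I_k'\subset I_k$ of length $|I_k'|\gtrsim1$. The $P_{N_k}$ are convolutions with finitely many Schwartz functions, and the mass is bounded. By the Cauchy--Schwarz inequality, there is thus a radius $L$, independent of $k$, such that
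\[
\int_{|x-x_k|\leq L}|u(t,x)|^2\,dx\gtrsim1,\qquad t\in I_k'.
\]
By H\"older's inequality the same is true of $|u|^{p_1+2}$. So $G\gtrsim1$ on $I_k'$, and
\begin{equation}\label{gain}
\int_{I_k}G(t)\,dt\gtrsim1.
\end{equation}

Let $\theta=r/(p_1+2)$. Since $p_1>\frac4d$, we have $\theta<1$. Using $\min(\eps,V)\leq\eps^{1-\theta}V^\theta$, \eqref{Sobolev} and \eqref{bubbles}, we find
\begin{equation}\label{loss}
\int_{I_k}\min\big(\eps,V(u(t))\big)\,dt\leq\eps^{1-\theta}\int_{I_k}\|u(t)\|_{p_1+2}^r\,dt\lesssim\eps^{1-\theta}W(I_k)^r\lesssim\eps^{1-\theta}.
\end{equation}
Fix $\eps$ small enough. By \eqref{Morawetz}, \eqref{gain} and \eqref{loss}, $\MMM_\eps$ increases by at least a fixed positive amount on each of the infinitely many consecutive intervals $I_k$. This contradicts its boundedness.

\subsubsection{Unbounded frequencies}
Assume $\sup_kN_k=\infty$. By \eqref{bubbles} and \eqref{Bernstein} with $\sigma=1$, we have $N_k^{s_0-1}\gtrsim1$. Hence $s_0\geq1$, so that $s=s_0$, $d\geq3$ and $q_0\geq p_0+2$.

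\medskip
\emph{Step 1. Rescaling.} Restrict $k$ to the infinite set of indices $k\geq2$ for which $N_k=\max_{l\leq k}N_l$. Along this set $N_k\to\infty$, and $T_k:=N_k^2t_k\geq N_k^2|I_1|\to\infty$. Define
\[
v_k(t,x)=N_k^{-2/p_0}u\big(t_k+N_k^{-2}t,\,x_k+N_k^{-1}x\big),\qquad-T_k\leq t\leq0.
\]
Then
\[
i\partial_tv_k+\Delta v_k=g_k:=|v_k|^{p_0}v_k-\mu_k|v_k|^{p_1}v_k,\qquad\mu_k=N_k^{2p_1/p_0-2}\to0.
\]
By scaling, \eqref{boundA}, \eqref{bubbles} and the boundedness of $u$ in $L^{q_0}\cap L^{q_1}$,
\begin{equation}\label{boundsvk}
\|v_k(t)\|_{\dot H^{s_0}}\leq A,\qquad\|v_k(t)\|_{q_0}^{p_0}+\mu_k\|v_k(t)\|_{q_1}^{p_1}\lesssim1,\qquad|P_1v_k(0,0)|\geq\eta.
\end{equation}
By the choice of $k$, we have $|I_l|\geq\eta N_k^{-2}$ for all $l\leq k$. For $T\leq T_k$, the interval $[t_k-TN_k^{-2},t_k]$ is therefore covered by at most $T/\eta+2$ of the $I_l$. The norms below are scale invariant, so \eqref{bubbles} and Lemma \ref{L:refined} (with $K\to0$) give
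\begin{equation}\label{localvk}
\big\||\nabla|^{s_0}v_k\big\|_{L^r([-T,0]\times\R^d)}+\|v_k\|_{L^{\gamma_0}([-T,0]\times\R^d)}\leq C_T.
\end{equation}

\emph{Step 2. The weak limit.} Let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing. The functions $|v_k|^{p_j}v_k$ are bounded in $L^{q_0/(p_j+1)}$, and $q_0>p_j+1$. So for each Schwartz function $\phi$, the functions $t\mapsto\langle v_k(t),\phi\rangle$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence, $v_k(t)\rightharpoonup v(t)$ in $\dot H^{s_0}$ for every $t\leq0$. By Rellich's theorem the convergence is strong in $L^{p_0+1}_{\mathrm{loc}}$. We can thus pass to the limit, by dominated convergence, in the Duhamel formula
\begin{equation}\label{Duhamel}
\langle v_k(t),e^{it\Delta}\phi\rangle=\langle v_k(t'),e^{it'\Delta}\phi\rangle-i\int_{t'}^t\langle g_k(\tau),e^{i\tau\Delta}\phi\rangle\,d\tau,
\end{equation}
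and $v$ satisfies the Duhamel formula for \eqref{NLSh} on $(-\infty,0]$.

The limit inherits \eqref{localvk}, as well as the bounds $\|v(t)\|_{\dot H^{s_0}}\leq A$ and $|P_1v(0,0)|\geq\eta$. By \eqref{chain}, $|\nabla|^{s_0}(|v|^{p_0}v)\in L^{r'}([-T,0]\times\R^d)$ for all $T$. The Strichartz estimate then gives $v\in C((-\infty,0],\dot H^{s_0})$. So $v$ is a solution of \eqref{NLSh} in the sense of Subsection \ref{sub:Cauchy}, and $v(0)\neq0$. Property \ref{P}, applied to $\bar v(-t)$, provides $v_-\in\dot H^{s_0}$ such that
\begin{equation}\label{backward}
\lim_{t\to-\infty}\|v(t)-e^{it\Delta}v_-\|_{\dot H^{s_0}}=0.
\end{equation}

\emph{Step 3. The scattering data vanish.} Let $\hat\phi\in C_0^\infty(\R^d\setminus\{0\})$, and set
\[
\sigma=s_0-\frac23,\qquad\frac1{\ell_2}=\frac12-\frac2{3d},\qquad\frac1\ell=\frac2d+\frac1{\ell_2}=\frac12+\frac4{3d}.
\]
Here $\sigma>0$, and $\ell\in(1,2)$ because $d\geq3$. By \eqref{chain} with $\ell_1=\frac d2$, the embedding $\dot H^{2/3}\subset L^{\ell_2}$ and \eqref{boundsvk},
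\[
\big\||\nabla|^\sigma g_k(\tau)\big\|_\ell\lesssim\big(\|v_k(\tau)\|_{q_0}^{p_0}+\mu_k\|v_k(\tau)\|_{q_1}^{p_1}\big)\|v_k(\tau)\|_{\dot H^{s_0}}\lesssim1.
\]
Since $d(\frac1\ell-\frac12)=\frac43$, the dispersive estimate yields
\[
|\langle g_k(\tau),e^{i\tau\Delta}\phi\rangle|\lesssim\big\|e^{i\tau\Delta}|\nabla|^{-\sigma}\phi\big\|_{\ell'}\leq C_\phi|\tau|^{-4/3}.
\]
Moreover, $v_k(-T_k)$ is a rescaled translate of the fixed function $u(0)\in\dot H^{s_0}$, so
\[
|\langle v_k(-T_k),e^{-iT_k\Delta}\phi\rangle|\leq C_\phi\Big(\int_{|\xi|\geq c_\phi N_k}|\xi|^{2s_0}|\hat u(0,\xi)|^2\,d\xi\Big)^{1/2}\longrightarrow0.
\]
Taking $t'=-T_k$ in \eqref{Duhamel} and letting $k\to\infty$, we obtain
\[
|\langle v(t),e^{it\Delta}\phi\rangle|\leq C_\phi|t|^{-1/3},\qquad t<0.
\]
By \eqref{backward}, $\langle v_-,\phi\rangle=0$ for every such $\phi$, and hence $v_-=0$. Thus $\|v(t)\|_{\dot H^{s_0}}\to0$ as $t\to-\infty$, and \eqref{small} gives $v(0)=0$. This contradicts Step 2 and completes the proof of Theorems \ref{T:sub} and \ref{T:super}.\qed

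\appendix
\section{Properties of the threshold}

\begin{proof}[Proof of Theorem \ref{T:region}]
Lemma \ref{L:relax} shows at once that $\ee$ is nonincreasing and that $\Phi>0$ on $\RRR$.

\emph{Finiteness and positivity.} If $0<M(v)<m_c$, apply \eqref{dilation} with $b^d=M(v)/m_c$. Since $E(v(b\,\cdot))\geq0$, we get
\begin{equation}\label{Epos}
E(v)\geq\big(1-(M(v)/m_c)^{2/d}\big)\|\nabla v\|_2^2>0.
\end{equation}
Let $\kappa_j=dp_j/4$, so that $1<\kappa_1<\kappa_0$, and choose $\alpha,\beta>0$ with $\alpha^{p_j}\beta^{-2}=\kappa_j$ for $j=0,1$. For $w=\alpha v(\beta\,\cdot)$ one computes
\[
E(w)=\alpha^2\beta^{2-d}\Phi(v),\qquad M(w)=\alpha^2\beta^{-d}M(v)=\frac{m_c}{\tilde m_c}M(v).
\]
The inequality $\tilde m_c<m_c$ is equivalent to $\frac{\log\kappa_0-\log\kappa_1}{\kappa_0-\kappa_1}<\frac{\log\kappa_1}{\kappa_1-1}$, which holds by strict concavity. By \eqref{Epos} applied to $w$, $\Phi(v)>0$ when $0<M(v)<\tilde m_c$. So $\ee=\infty$ on $(0,\tilde m_c)$.

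By the definition of $m_c$, there are $v_n$ with $\Phi(v_n)<0$ and $M(v_n)\leq\tilde m_c+\frac1n$. Lemmas \ref{L:limit} and \ref{L:relax} then give $\ee(\tilde m_c)<\infty$. For $m\geq\tilde m_c$, Lemma \ref{L:limit} applied to a minimizing sequence gives a nonzero, nonnegative, radially nonincreasing $v$ with
\begin{equation}\label{minimizer}
M(v)\leq m,\qquad\Phi(v)\leq0,\qquad E(v)\leq\ee(m).
\end{equation}
If $m<m_c$, \eqref{Epos} shows that $\ee(m)>0$.

\emph{Strict monotonicity.} Suppose that $\ee(m)=\ee(m')$ with $\tilde m_c\leq m<m'$, and let $v$ be as in \eqref{minimizer}. By Lemma \ref{L:relax} with mass $m'$, $v$ is a local minimizer of $E$ on $\{\Phi\leq0\}\subset\HHH$.

If $(d-2)p_1\leq4$, then
\[
E(v)\leq E(v)-\frac{\Phi(v)}{\kappa_1}<\Big(1-\frac1{\kappa_1}\Big)\|\nabla v\|_2^2\leq\frac2d\|\nabla v\|_2^2.
\]
Thus $\partial_bE(v(b\,\cdot))|_{b=1}=2\|\nabla v\|_2^2-dE(v)>0$. As $\Phi(v(b\,\cdot))<0$ for $b<1$, this contradicts minimality.

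It remains to treat $d\in\{3,4\}$. By minimality, no direction makes both $E'(v)$ and $\Phi'(v)$ negative. Hence $(1-\lambda)E'(v)+\lambda\Phi'(v)=0$ for some $\lambda\in[0,1]$, that is,
\[
\Delta v=c_0v^{p_0+1}-c_1v^{p_1+1}\qquad\text{with }c_0,c_1>0.
\]
This is an ordinary differential equation in $\varrho=|x|>0$. Since $v$ is nonzero, nonnegative and nonincreasing, uniqueness for this equation gives $v>0$. Since $v\to0$ at infinity, the nonpositive function $\varrho^{d-1}v'(\varrho)$ is strictly decreasing for large $\varrho$. It follows that $v\gtrsim\varrho^{2-d}$ at infinity, which contradicts $v\in L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J.~An and J.~Kim. Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation in $H^s(\R^n)$. \emph{Nonlinear Anal. Real World Appl.}, 59:103268, 2021.

\bibitem{BDF} J.~Bellazzini, V.~D. Dinh, and L.~Forcella. Scattering for non-radial 3D NLS with combined nonlinearities: the interaction Morawetz approach. arXiv:2209.01600.

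\bibitem{Bo} J.~Bourgain. Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case. \emph{J. Amer. Math. Soc.}, 12:145--171, 1999.

\bibitem{Ca} T.~Cazenave. \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{CW} T.~Cazenave and F.~B. Weissler. The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$. \emph{Nonlinear Anal.}, 14:807--836, 1990.

\bibitem{ChW} F.~M. Christ and M.~I. Weinstein. Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation. \emph{J. Funct. Anal.}, 100:87--109, 1991.

\bibitem{CKSTT04} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. \emph{Comm. Pure Appl. Math.}, 57:987--1014, 2004.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. \emph{Ann. of Math.}, 167:767--865, 2008.

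\bibitem{Do} B.~Dodson. Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state. \emph{Adv. Math.}, 285:1589--1618, 2015.

\bibitem{DM} B.~Dodson and J.~Murphy. A new proof of scattering below the ground state for the non-radial focusing NLS. \emph{Math. Res. Lett.}, 25:1805--1825, 2018.

\bibitem{DP} T.~Duyckaerts and Phan Van Tin. Mass-energy scattering criterion for double power Schr\"odinger equations. arXiv:2402.13286.

\bibitem{DP2} T.~Duyckaerts and Phan Van Tin. Profile decomposition and scattering for general nonlinear Schr\"odinger equations. arXiv:2401.10939.

\bibitem{GMO} P.~G\'erard, Y.~Meyer, and F.~Oru. In\'egalit\'es de Sobolev pr\'ecis\'ees. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole polytechnique, 1996--1997, Exp. IV.

\bibitem{He} L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

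\bibitem{KM} C.~E. Kenig and F.~Merle. Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. \emph{Invent. Math.}, 166:645--675, 2006.

\bibitem{KMV} R.~Killip, J.~Murphy, and M.~Visan. Cubic-quintic NLS: scattering beyond the virial threshold. arXiv:2007.07406.

\bibitem{KOPV} R.~Killip, T.~Oh, O.~Pocovnicu, and M.~Visan. Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$. \emph{Arch. Ration. Mech. Anal.}, 225:469--548, 2017.

\bibitem{KV} R.~Killip and M.~Visan. Energy-supercritical NLS: critical $\dot H^s$-bounds imply scattering. \emph{Comm. Partial Differential Equations}, 35:945--987, 2010.

\bibitem{LeNo} M.~Lewin and S.~Rota Nodari. The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications. \emph{Calc. Var. Partial Differential Equations}, 59:197, 2020.

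\bibitem{Na} K.~Nakanishi. Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2. \emph{J. Funct. Anal.}, 169:201--225, 1999.

\bibitem{PV} F.~Planchon and L.~Vega. Bilinear virial identities and applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:261--290, 2009.

\bibitem{RV} E.~Ryckman and M.~Visan. Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. \emph{Amer. J. Math.}, 129:1--60, 2007.

\bibitem{Tao} T.~Tao. A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. \emph{Dyn. Partial Differ. Equ.}, 4:1--53, 2007.

\bibitem{TVZ} T.~Tao, M.~Visan, and X.~Zhang. The nonlinear Schr\"odinger equation with combined power-type nonlinearities. \emph{Comm. Partial Differential Equations}, 32:1281--1343, 2007.

\bibitem{Vi} M.~Visan. The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions. \emph{Duke Math. J.}, 138:281--374, 2007.

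\bibitem{YZL} B.~Yang, L.~Zhang, and B.~Liu. Nonradial threshold scattering for the planar cubic--quintic NLS. arXiv:2611.23741.

\bibitem{Zh} X.~Zhang. On the Cauchy problem of 3-D energy-critical Schr\"odinger equations with subcritical perturbations. \emph{J. Differential Equations}, 230:422--445, 2006.

\end{thebibliography}

\end{document}
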